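\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{The Sharp Moment Threshold for Wigner Integrals over Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\maketitle

\begin{abstract}
    We determine how many moments of the oscillator energy are needed
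    to bound the integrals of a Wigner function over all convex
    subsets of $\R^{2d}$. For every $d \ge 4$ the critical order is
    $d-3$: any higher moment suffices and no lower one does. The
    extremal convex sets are built from Cantor sets in the Heisenberg
    group.
\end{abstract}

\noindent
\textbf{Keywords:} Wigner function. Weyl quantization. Flandrin's
conjecture. Convex bodies.

\noindent
\textbf{MSC (2020):} 81S30, 47G30, 42B10, 52A20.

\tableofcontents

\section{Introduction}
\label{sec:Intro}

In the phase space formulation of quantum mechanics a wave function $f
\in L^2(\R^d)$ is described by its Wigner function $W(f)$, see
e.g.~\cite{folland}. The integral of $W(f)$ over a region $C \subseteq
\R^{2d}$ is the expectation value of the Weyl operator $\Op(1_C)$, and
one would like to read it as the probability of finding the system in
$C$. Since $W(f)$ changes sign and need not be integrable, this number
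can be arbitrarily large. For general measurable sets it is controlled
by the $s$-th moment of the harmonic oscillator energy precisely when
$s > d$, which is the range in which the Shubin space $Q^s$ embeds into
Feichtinger's algebra, see \cite{groechenig, bcg} for these spaces.

Much better behaviour has been expected for \emph{convex} regions.
Flandrin \cite{flandrin} proved that the integral over a disc is at
most $\norm{f}^2$ and conjectured the same for all convex sets. Balls
in higher dimensions were treated by Lieb and Ostrover
\cite{lieb.ostrover}. The constant $1$ turned out to be wrong: this was
indicated by the computations of Wood and Bracken \cite{wood.bracken}
and proved by Delourme, Duyckaerts and Lerner \cite{ddl}. Lerner
\cite{lerner} then asked whether some universal constant exists, and
for $d = 1$ this has recently been confirmed in \cite{planar}.

This raises the question of what convexity is worth for many degrees of
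freedom. In \cite{planar} a heuristic argument against a universal
bound in high dimensions is given: a Gaussian at the origin interferes
with coherent states on a large sphere, and small dents in a ball pick
out the fringes of one sign. The argument is not made rigorous there,
and it does not tell which estimate should replace the conjectured one.

Here we find this estimate for all $d \ge 4$. We show that
\begin{equation}
    \label{eq:Main}
    \sup_{C \text{ convex}} \Big| \int_C W(f) \Big|
    \le A \norm{f}_{Q^s}^2
\end{equation}
holds with some constant $A$ if $s > d-3$, and with no constant if $s <
d-3$. Thus convexity saves exactly three moments. For the lower bound
we keep the Gaussian at the origin from \cite{planar}, but we give up
the ball, for which a rough count of the dents suggests only the
exponent $d - \frac72$. Instead, we place long thin caps along the null
lines of an indefinite Hermitian form. Convexity then becomes a
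condition on a subset of the Heisenberg group, of the kind called
slimness by Falbel, Guilloux and Will \cite{fgw}. We meet it with
horizontal lifts of Cantor sets as in the work of Balogh and Tyson
\cite{balogh, balogh.tyson}. The endpoint $s = d-3$ and the unweighted
problem for $d = 2, 3$ are not decided here.

The sections are arranged as follows. Section~\ref{sec:Coherent}
expresses the problem through coherent states. In
Section~\ref{sec:Geometry} we prove three volume estimates for convex
bodies in a symplectic vector space, and in Section~\ref{sec:Upper} we
use them to bound the coherent state kernel of $\Op(1_C)$.
Section~\ref{sec:Lower} contains the construction of the extremal sets.
Both parts are combined in Section~\ref{sec:Critical}.

\section{Wigner Integrals and Coherent States}
\label{sec:Coherent}

Throughout, $n = 2d$. For $z = (x, \xi) \in \R^n$ we put $Jz = (\xi,
-x)$ and $\sigma(z, z') = Jz \cdot z'$. The constants in $\lesssim$ and
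$O(\cdot)$ depend only on $d$ and, where these occur, on $s$ and on the
order of a derivative. They never depend on the convex set. The Wigner
function of $f, g \in L^2(\R^d)$ is
\begin{equation}
    W(f,g)(x,\xi) = \frac{1}{(2\pi)^d} \int
    f\big(x + \tfrac y2\big) \overline{g\big(x - \tfrac y2\big)}
    \E^{-\I y \cdot \xi} \D y,
\end{equation}
and $W(f) = W(f,f)$. For $X = (x, \xi)$ let $\varphi_X(y) = \pi^{-d/4}
\E^{-|y-x|^2/2 + \I \xi \cdot y}$ be the coherent state at $X$, and let
$\tilde f(X) = \int f \overline{\varphi_X}$. Then $f = (2\pi)^{-d} \int
\tilde f(X) \varphi_X \D X$. Moreover, $(2\pi)^{-d} |\tilde f|^2$ is
the convolution of $W(f)$ with the Gaussian $W(\varphi_0)$, a
non-negative density of total mass $\norm{f}^2$, see \cite{folland}.

\begin{definition}[The spaces $Q^s$]
    For $s \ge 0$ the space $Q^s$ consists of all $f \in L^2(\R^d)$
    with
    \begin{equation}
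        \norm{f}_{Q^s}^2 = \frac{1}{(2\pi)^d}
        \int (1 + |X|^2)^s |\tilde f(X)|^2 \D X < \infty.
    \end{equation}
\end{definition}

This is a Hilbert space in which the Schwartz functions are dense. The
quantity $\norm{f}_{Q^s}^2$ is comparable to the expectation value of
$(|x|^2 - \Delta)^s$, see \cite{bcg}.

A Gaussian integration gives, up to a factor of modulus one which does
not depend on $z$,
\begin{equation}
    \label{eq:CrossWigner}
    W(\varphi_X, \varphi_Y)(z) = \pi^{-d} \E^{-|z-m|^2} \E^{\I k \cdot z},
    \qquad m = \frac{X+Y}{2}, \quad k = J(X-Y).
\end{equation}
The letters $m$ and $k$ will always be related to $X$ and $Y$ in this
way. For a measurable set $C$ we define
\begin{equation}
    \label{eq:Kernel}
    G_C(X,Y) = \int_C \E^{-|z-m|^2} \E^{\I k \cdot z} \D z.
\end{equation}
Its modulus is symmetric in $X$ and $Y$. Expanding Schwartz functions
$f$ and $g$ into coherent states we get
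\begin{equation}
    \label{eq:KernelBound}
    \Big| \int_C W(f,g) \Big|
    \lesssim \iint |\tilde f(X)| \, |G_C(X,Y)| \, |\tilde g(Y)| \D X \D Y.
\end{equation}

\section{Convex Bodies in a Symplectic Space}
\label{sec:Geometry}

In this and the next section $C \subseteq \R^n$ is a compact convex
body with smooth boundary. We write $\nu$ for the outer unit normal,
$S$ for the surface measure, $\kappa_i \ge 0$ for the principal
curvatures and $H = \sum_i \kappa_i$. The map $(z,t) \mapsto z +
t\nu(z)$ is a diffeomorphism from $\partial C \times (0, \infty)$ onto
the exterior of $C$, with volume element
\begin{equation}
    \label{eq:Steiner}
    \prod_i (1 + t\kappa_i) \D t \D S \ge (1 + tH) \D t \D S,
\end{equation}
see e.g.~\cite{schneider}. Our first estimate is local.

\begin{lemma}
    \label{lemma:Local}
    Let $A \subseteq \partial C$ be a measurable subset of a ball of
    radius $t$. Suppose that $|\nu - e| \le \gamma$ on $A$ for a unit
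    vector $e$ and some $0 < \gamma \le 2$. Then
    \begin{equation}
        S(A) \lesssim t^{n-1}
        \quad\text{and}\quad
        \int_A H \D S \lesssim \gamma t^{n-2}.
    \end{equation}
\end{lemma}
\begin{proof}
    The points $z + u\nu(z)$ with $z \in A$ and $0 < u < t/\gamma$ lie
    within distance $2t$ of a segment of length $t/\gamma$. Hence they
    fill a volume $\lesssim t^n/\gamma$. By \eqref{eq:Steiner} this
    volume is at least $\int_A (t/\gamma + t^2 H/2\gamma^2) \D S$.
\end{proof}

Now fix $L \ge 1$ and $1 \le \rho \le 8L$. Later, $L$ will be the size
of a frequency and $\rho$ the size of its tangential part. We use the
measure
\begin{equation}
    \label{eq:Mu}
    \D\mu = (H + L^{-1}) \D S
\end{equation}
on $\partial C$, and we call $\alpha \in \R$ \emph{admissible} if $L/4
- \rho \le |\alpha| \le 2L$. The next lemma limits the focusing of the
lines $z + \R J\nu(z)$. The injectivity used in its proof is familiar
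from outer symplectic billiards \cite{tabachnikov}.

\begin{lemma}[Focusing]
    \label{lemma:Focus}
    Let $Y_0 \in \R^n$ and let $a$ be a constant depending only on
    $d$. Let $\Sigma$ be the set of all $z \in \partial C$ such that
    $|z + \alpha J\nu(z) - Y_0| \le a\rho$ for some admissible
    $\alpha$. Then
    \begin{equation}
        \mu(\Sigma) \lesssim L \rho^{n-3}.
    \end{equation}
\end{lemma}
\begin{proof}
    Put $\lambda = L/\rho$. The function $\Phi = \frac\lambda2
    \operatorname{dist}(\cdot, C)^2$ is convex, and $\nabla\Phi(z +
    t\nu) = \lambda t \nu$. On the exterior of $C$ we consider the
    maps $F_\pm(y) = y \pm J\nabla\Phi(y)$.

    They are injective. Indeed, if $F_\pm(y) = F_\pm(y')$ and $v =
    \nabla\Phi(y) - \nabla\Phi(y')$, then $y - y' = \mp Jv$ is
    orthogonal to $v$. Since $\Phi$ is convex with $\lambda$-Lipschitz
    gradient, we have $|v|^2 \le \lambda v \cdot (y - y') = 0$, so $y =
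    y'$. Moreover, with $B = \Phi'' \ge 0$ the Jacobian is
    \[
    \det(1 \pm JB) = \det(1 \pm B^{1/2} J B^{1/2}) \ge 1,
    \]
    because $B^{1/2} J B^{1/2}$ is real and anti-symmetric. Hence the
    preimage of a ball of radius $O(\rho)$ has volume $\lesssim
    \rho^n$.

    Let $z \in \Sigma$, choose $\alpha$ as in the statement, and let
    $|\alpha| + \rho \le \lambda t \le |\alpha| + 2\rho$. These $t$
    form an interval of length $\rho^2/L$ inside $[\rho/4, 18\rho]$.
    Taking for $\pm$ the sign of $\alpha$ we find
    \[
    F_\pm(z + t\nu) = z + t\nu \pm \lambda t J\nu = Y_0 + O(\rho).
    \]
    Therefore \eqref{eq:Steiner} gives
    \[
    \frac{\rho^2}{L} \int_\Sigma \Big(1 + \frac{\rho H}{4}\Big) \D S
    \lesssim \rho^n.
    \]
    Since $H + L^{-1} \le \frac8\rho (1 + \frac{\rho H}{4})$, the claim
    follows.
\end{proof}

\begin{lemma}[Almost isotropic sets]
    \label{lemma:Isotropic}
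    Let $K \ge \rho$ and $X_0 \in \R^n$. Let $Z \subseteq \partial C$
    have diameter $O(K)$, and suppose that $J(X_0 - z)$ has distance
    $O(\rho)$ from the line $\R\nu(z)$ for every $z \in Z$. Then the
    $O(\rho)$-neighbourhood of $Z$ has volume $\lesssim (\rho K)^d$.
\end{lemma}
\begin{proof}
    Write $J(X_0 - z) = \alpha_z \nu(z) + O(\rho)$. After splitting $Z$
    into two parts we may assume that all $\alpha_z$ have the same
    sign, say $\alpha_z \ge 0$. For $z, z' \in Z$ convexity gives
    $\nu(z) \cdot (z' - z) \le 0$, and hence
    \[
    -\sigma(X_0 - z, X_0 - z') = J(X_0 - z) \cdot (z' - z) \le O(\rho K).
    \]
    The left hand side is anti-symmetric in $z$ and $z'$, so its
    modulus is $O(\rho K)$. Fixing $z_0 \in Z$ and adding three such
    terms we obtain $|\sigma(z - z_0, z' - z_0)| \lesssim \rho K$.
    Consequently $|\sigma| \lesssim \rho K$ on $D \times D$, where $D$
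    is the closed $O(\rho)$-neighbourhood of $Z - z_0$.

    Choose $v_1, \ldots, v_n \in D$ such that $\Delta = |\det(v_1,
    \ldots, v_n)|$ is maximal. By Cramer's rule $\vol D \le 2^n
    \Delta$, while $\Delta^2 = \det(\sigma(v_i, v_j)) \lesssim (\rho
    K)^n$.
\end{proof}

\section{Estimates for the Kernel}
\label{sec:Upper}

It is convenient to work first with a compactly supported window. Let
$\chi$ be a smooth function supported in $[-1,1]^n$ with
$\norm{\chi}_{C^{n+2}} \le 1$, and put
\begin{equation}
    V(m,k) = \int_C \chi(z - m) \E^{\I k \cdot z} \D z.
\end{equation}
We decompose $V$ according to the size of the tangential frequency $k_T
= k - (k \cdot \nu)\nu$. From now on $L$ and $\rho$ are powers of $2$.

\begin{lemma}[Decomposition of $V$]
    \label{lemma:Decomposition}
    For $L \le |k| \le 2L$ we have $V = \sum_{1 \le \rho \le 8L} V_\rho
    + O(L^{-n})$, where
    \begin{equation}
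        \label{eq:Vrho}
        V_\rho(m,k) = \frac{1}{\rho^2} \int_{\partial C}
        \beta_\rho(z,m,k) \E^{\I k \cdot z} \D\mu(z).
    \end{equation}
    The amplitude is smooth in $k \in \R^n$ with $|\nabla_k^j
    \beta_\rho| \lesssim \rho^{-j}$ for all $j \ge 0$. It vanishes
    unless
    \begin{equation}
        \label{eq:Support}
        |z - m| \le \sqrt n
        \quad\text{and}\quad
        |k - 2\alpha\nu(z)| \le 2\rho
        \text{ for an admissible } \alpha.
    \end{equation}
\end{lemma}
\begin{proof}
    Let $e = k/|k|$. Applying the divergence theorem $n$ times gives
    \[
    V = \sum_{j=0}^{n-1} \frac{(-1)^j}{(\I |k|)^{j+1}}
    \int_{\partial C} (e \cdot \nu) \, \partial_e^j \chi(z-m)
    \E^{\I k \cdot z} \D S + O(|k|^{-n}).
    \]
    We multiply the sum by a smooth function of $k/L$ which equals $1$
    for $L \le |k| \le 2L$ and is supported in $L/2 \le |k| \le 4L$.
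    Then we insert a smooth dyadic partition of unity in $k_T$. Its
    term with index $\rho$ is supported in $|k_T| \le 2\rho$, and also
    in $|k_T| \ge \rho/2$ if $\rho > 1$. This produces
    \[
    V_\rho = \frac1L \int_{\partial C} b(z - m, k, \nu(z))
    \E^{\I k \cdot z} \D S
    \]
    with a function $b(y,k,\nu)$ satisfying
    \begin{equation}
        \label{eq:Symbol}
        |\nabla_y^i \nabla_k^j \nabla_\nu^l b|
        \lesssim \rho^{-j} (L/\rho)^l
    \end{equation}
    for $i \le 2$ and all $j, l$. Its support obeys \eqref{eq:Support}
    with $\alpha = k \cdot \nu/2$. As $L^{-1} \D S \le \D\mu$, this
    settles the case $\rho = 1$.

    For $\rho > 1$ let $\mathbf b = \rho \, b \, k_T / |k_T|^2$. This
    function also satisfies \eqref{eq:Symbol}, and $\mathbf b(z - m, k,
    \nu(z))$ is a tangent vector field on the closed hypersurface
    $\partial C$. Since $k \cdot \mathbf b = \rho b$, we have
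    \[
    \int_{\partial C} b \, \E^{\I k \cdot z} \D S
    = \frac{\I}{\rho} \int_{\partial C}
    \operatorname{div}_{\partial C}(\mathbf b) \, \E^{\I k \cdot z} \D S.
    \]
    In terms of orthonormal principal directions $e_i$ the divergence
    is
    \[
    \operatorname{tr}\big( (1 - \nu\nu^T) \nabla_y \mathbf b \big)
    + \sum_i \kappa_i \, e_i \cdot (\nabla_\nu \mathbf b) e_i.
    \]
    The $j$-th $k$-derivative of the second term is $O(HL\rho^{-1-j})$,
    so its contribution to $V_\rho$ has the form \eqref{eq:Vrho}. The
    first term is a function of $(y,k,\nu)$ satisfying
    \eqref{eq:Symbol} for $i \le 1$, and we integrate it by parts once
    more. This gives another curvature term, smaller by a factor
    $\rho^{-1}$, and an integral against $\D S$ with the prefactor
    $L^{-1}\rho^{-2}$. Both have the form \eqref{eq:Vrho}.
\end{proof}

We regard $V_\rho$ as a function of $(X,Y)$ by means of
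\eqref{eq:CrossWigner}. Integration over a cube of side $2r$ in $Y$
then costs a factor $r^2$ only, much less than its volume:

\begin{lemma}
    \label{lemma:Column}
    Let $Q \subseteq \R^n$ be a cube of side $2r$ with $1 \le r \le
    \rho$. Then
    \begin{equation}
        \int_Q \int_{\R^n} |V_\rho|^2 \D X \D Y \lesssim r^2 \rho^{2d-6}.
    \end{equation}
\end{lemma}
\begin{proof}
    Let $Y_0$ be the centre of $Q$ and $k_m = 2J(m - Y_0)$. Since $k =
    2J(m - Y)$, the condition $Y \in Q$ implies $|k - k_m| \le 2\sqrt n
    \, r$. Fix a non-negative $\psi \in C_c^\infty(\R^n)$ which equals
    $1$ on the ball of radius $2\sqrt n$. It suffices to estimate $\int
    I(m) \D m$, where
    \[
    I(m) = \int \psi\Big(\frac{k - k_m}{r}\Big) |V_\rho(m,k)|^2 \D k.
    \]
    By \eqref{eq:Support} only points of the compact set
    \[
    A_m = \big\{ z \in \partial C : |z - m| \le \sqrt n, \
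    |k_m - 2\alpha\nu(z)| \le a\rho
    \text{ for an admissible } \alpha \big\}
    \]
    contribute, with a suitable constant $a$. We insert \eqref{eq:Vrho}
    and integrate by parts $n$ times in $k$. As $r \le \rho$, this
    yields
    \begin{equation}
        \label{eq:Bessel}
        I(m) \lesssim \frac{1}{\rho^4} \int_{A_m} \int_{A_m}
        \frac{r^n}{(1 + r|z - z'|)^n} \D\mu(z') \D\mu(z).
    \end{equation}

    On $A_m$ the normal lies within $O(\rho/L)$ of one of two unit
    vectors. Indeed, if $\rho/L$ is small then $|\alpha| \gtrsim L$ and
    we can take $\pm k_m/|k_m|$, and otherwise there is nothing to
    prove. By Lemma~\ref{lemma:Local}, the part of $A_m$ in a ball of
    radius $t$ thus has $\mu$-measure $\lesssim (\rho t^{n-2} +
    t^{n-1})/L$. Summing over the radii $t = 2^j/r$, $j \ge 0$, we see
    that the inner integral in \eqref{eq:Bessel} is $\lesssim \rho
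    r^2/L$.

    Finally, $z \in A_m$ implies $J(z - Y_0) = \alpha\nu(z) + O(\rho)$,
    that is $z + \alpha J\nu(z) = Y_0 + O(\rho)$. Hence $A_m$ is
    contained in the set $\Sigma$ of Lemma~\ref{lemma:Focus}, and
    \[
    \int I(m) \D m
    \lesssim \frac{r^2}{\rho^3 L} \int \mu(A_m) \D m
    \lesssim \frac{r^2}{\rho^3 L} \, \mu(\Sigma)
    \lesssim r^2 \rho^{n-6}. \qedhere
    \]
\end{proof}

\begin{proposition}[Upper bound]
    \label{proposition:Upper}
    Let $d \ge 4$ and $1 \le K \le R$. The integral operator on
    $L^2(\R^n)$ with kernel $1_{|X| \le R} \, |G_C(X,Y)| \, 1_{|Y| \le
      K}$ has norm
    \begin{equation}
        \lesssim K R^{d-3} \log^2(2R).
    \end{equation}
\end{proposition}
\begin{proof}
    Using a partition of unity we write $\E^{-|y|^2} = \sum_{j \in
      \mathbb Z^n} c_j \chi_j(y - j)$ with windows $\chi_j$ as above
    and $\sum_j |c_j| < \infty$. Up to a phase, the shift by $j$ only
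    replaces $C$ by $C - j$. Hence it is enough to prove the estimate
    for $|V|$ in place of $|G_C|$, uniformly in $\chi$ and $C$.

    We have $|k| = |X - Y| \le 2R$. By Schur's test, the region $|k|
    \le 1$ contributes $O(1)$, and so does the remainder in
    Lemma~\ref{lemma:Decomposition} for each $L \le 2R$. There are
    $O(\log^2(2R))$ pairs $(L, \rho)$. It remains to show that the
    operator $T$ with kernel $|V_\rho| 1_{|Y| \le K}$ has norm
    $\lesssim K R^{d-3}$.

    If $\rho \ge K$, then Lemma~\ref{lemma:Column} with $r = K$ bounds
    the Hilbert--Schmidt norm of $T$ by a multiple of $K\rho^{d-3}
    \lesssim KR^{d-3}$.

    If $\rho < K$, we tile $\R^n$ by cubes $Q$ of side $2\rho$. Fix
    $X_0$ and let $Y$ be such that the kernel does not vanish at $(X_0,
    Y)$. By \eqref{eq:Support} there is a point $z \in \partial C$ with
    \[
    Y = 2z - X_0 + O(1)
    \quad\text{and}\quad
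    J(X_0 - z) = \alpha\nu(z) + O(\rho).
    \]
    These points form a set of diameter $O(K)$. By
    Lemma~\ref{lemma:Isotropic}, the cubes containing such a $Y$ have
    total volume $\lesssim (\rho K)^d$, so their number is $\lesssim
    (K/\rho)^d$. The Cauchy--Schwarz inequality at each $X_0$ and
    Lemma~\ref{lemma:Column} with $r = \rho$ now give
    \[
    \norm{Tu}^2
    \lesssim \Big(\frac K\rho\Big)^d \sum_Q \norm{T(1_Q u)}^2
    \lesssim K^d \rho^{d-4} \norm{u}^2.
    \]
    Since $d \ge 4$, we conclude that $\norm T \lesssim K^{d-2} \le
    KR^{d-3}$.
\end{proof}

\section{Slim Sets and Convex Caps}
\label{sec:Lower}

We now show that the power $R^{d-3}$ cannot be lowered. In this section
$d \ge 3$ and $R$ is large. We identify $\R^{2d}$ isometrically with
$\C \times \C \times \C^{d-2}$ by writing $z = (\zeta, \eta, w)$, where
\begin{equation}
    \zeta = x_1 + \I x_2, \qquad
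    \eta = \I(\xi_1 + \I\xi_2), \qquad
    w = (x_j - \I\xi_j)_{j=3}^d.
\end{equation}
Then $\sigma = \IM h$ for the indefinite Hermitian form
\begin{equation}
    h(z, z') = \zeta\overline{\eta'} + \eta\overline{\zeta'}
    - w \cdot \overline{w'}.
\end{equation}

\begin{lemma}[A large slim set]
    \label{lemma:Slim}
    There are a set $P \subseteq \C^{d-2}$ with $\#P \gtrsim R^{2d-4}$,
    a number $1 \le \Lambda \lesssim \log^2 R$ and vectors $v_p = (1,
    \eta_p, p)$ with $|v_p| \lesssim 1$ for $p \in P$, such that
    distinct points of $P$ have distance at least $8/R$ and
    \begin{equation}
        \label{eq:Slim}
        \RE h(v_p, v_q) = \tfrac12 |p - q|^2,
        \qquad
        |\IM h(v_p, v_q)| \le \Lambda |p - q|^2
    \end{equation}
    for all $p, q \in P$.
\end{lemma}
\begin{proof}
    Choose the integer $N$ with $2^{N+4} \le R < 2^{N+5}$ and put
    $\theta = \frac12 (1 - \frac1N)$. Let $P$ consist of the sums $p =
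    \sum_{j=0}^{N-1} a_j$ with $a_j \in \theta^j \{0,1\}^{2d-4}
    \subseteq \R^{2d-4} = \C^{d-2}$. If the expansions of $p$ and $q$
    differ first at the index $j$, then
    \[
    |p - q| \ge \theta^j - \sum_{j < i < N} \theta^i
    \ge \max\Big\{ \frac{\theta^j}{N}, \, \theta^{N-1} \Big\}.
    \]
    As $\theta^{N-1} \ge 2^{1-N}/\E \ge 8/R$, the points are separated
    as claimed, and $\#P = 2^{(2d-4)N}$.

    Now put $t_p = \sum_{i < l} \IM(a_l \cdot \overline{a_i})$ and
    $\eta_p = \frac12 |p|^2 + \I t_p$. Then
    \[
    h(v_p, v_q) = \tfrac12 |p - q|^2
    + \I \big( t_p - t_q - \IM(p \cdot \overline q) \big).
    \]
    For $p \ne q$ write $p = c + p'$ and $q = c + q'$, where $c =
    \sum_{i<j} a_i$ is the common part of the two expansions. Both $t_p
    - t_q$ and $\IM(p \cdot \overline q)$ are equal to $\IM((p' - q')
    \cdot \overline c) + O(\theta^{2j})$. Their difference is therefore
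    $O(\theta^{2j}) = O(N^2 |p - q|^2)$.
\end{proof}

In particular $h(v_p, v_p) = 0$. With each $p \in P$ we associate the
linear coordinates $\zeta$, $u_p = w - \zeta p$ and $\tau_p = h(z,
v_p)$, in which
\begin{equation}
    \label{eq:Coordinates}
    z = \zeta v_p + (0, \tau_p + u_p \cdot \overline p, u_p).
\end{equation}
This change of coordinates preserves volume and is bounded together
with its inverse, uniformly in $p$. Let $\delta = \varepsilon/(\Lambda
R)$, where $0 < \varepsilon \le 1$ will be fixed below, depending only
on $d$. We write $\ell_p = \RE\tau_p$.

\begin{definition}[The body $C_0$ and its caps]
    For $p \in P$ let
    \begin{equation}
        E_p = \Big\{ z : |\zeta - R| \le \frac{R}{8\Lambda}, \
        |u_p| \le 1, \ \RE\tau_p, \IM\tau_p \in [0, \delta] \Big\}.
    \end{equation}
    Let $C_0$ be the convex hull of all the $E_p$, and let $D_p = \{z
    \in C_0 : \ell_p(z) \le \delta\}$.
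\end{definition}

Each cap $D_p$ is convex and contains $E_p$. Slimness ensures that it
is not much larger:

\begin{lemma}
    \label{lemma:Caps}
    The caps are pairwise disjoint, and on $D_p$ we have $|u_p| \le 3$
    and $|\tau_p| \le 35\varepsilon/R$.
\end{lemma}
\begin{proof}
    Let $z \in E_q$ with $q \ne p$, and put $r = |p - q| \ge 8/R$. By
    \eqref{eq:Coordinates},
    \[
    \tau_p = \zeta h(v_q, v_p) + \tau_q + u_q \cdot \overline{(q - p)},
    \qquad
    u_p = u_q + \zeta(q - p).
    \]
    From \eqref{eq:Slim} we have $|h(v_q, v_p)| \le 2\Lambda r^2$, and
    thus
    \[
    \ell_p \ge \frac{Rr^2}{2} - \frac{R}{8\Lambda} \, 2\Lambda r^2 - r
    \ge \frac{Rr^2}{8} \ge r \ge \frac8R.
    \]
    Moreover $|\tau_p| \le 4\Lambda R r^2 + 2\delta + r$ and $|u_p| \le
    1 + 2Rr$. On $E_p$ itself we have $\ell_p \ge 0$. It follows that
    for $p \ne p'$ the inequalities
    \[
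    \ell_p + \ell_{p'} \ge \frac8R, \qquad
    |\tau_p| \le 2\delta + 33\Lambda \ell_p, \qquad
    |u_p| \le 1 + 2R\ell_p
    \]
    hold on every $E_q$, including $q = p$ and $q = p'$. Each of them
    defines a convex set, so they hold on $C_0$. Since $\delta \le
    1/R$, the first one gives the disjointness and the other two give
    the stated bounds.
\end{proof}

The caps are thus so thin in the $\tau_p$-directions that the fringes
of $W(\varphi_X, \varphi_0)$ do not cancel on them. Let $\Omega = \{X :
R \le |X| \le aR\}$, where $a$ is a sufficiently large constant
depending on $d$.

\begin{lemma}[Contribution of one cap]
    \label{lemma:OneCap}
    For a suitable $\varepsilon$ and all $p \in P$ we have
    \begin{equation}
        \int_\Omega |G_{D_p}(X, 0)|^2 \D X \gtrsim \Lambda^{-6} R^{-2}.
    \end{equation}
\end{lemma}
\begin{proof}
    We consider the points $X = 2m$ with $m = \zeta_0 v_p + m'$, where
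    $|\zeta_0 - R| \le R/(8\Lambda)$, the first coordinate of $m'$ is
    zero and $|m'| \le \varepsilon$. They lie in $\Omega$ and fill a
    volume $\gtrsim \varepsilon^{n-2} (R/\Lambda)^2$. For $Y = 0$ the
    phase in \eqref{eq:Kernel} is $k \cdot z = 2\IM h(m,z)$.

    For $z \in D_p$ write $z = \zeta v_p + z'$. Lemma~\ref{lemma:Caps}
    gives $|z'| \lesssim 1$ and $|\zeta_0 \tau_p| \lesssim
    \varepsilon$. Since $|\zeta - \zeta_0| \le |z - m|$, we obtain
    \begin{align*}
        h(m,z)
        &= \zeta_0 \overline{\tau_p} + \overline\zeta \, h(m', v_p)
        + h(m', z') \\
        &= \overline{\zeta_0} \, h(m', v_p)
        + O\big( \varepsilon (1 + |z - m|) \big).
    \end{align*}
    The main term does not depend on $z$. Hence
    \begin{equation}
        \label{eq:NoCancellation}
        |G_{D_p}(X,0)| \ge \int_{D_p} \E^{-|z-m|^2} \D z
        - O(\varepsilon) \int_{D_p} (1 + |z - m|) \E^{-|z-m|^2} \D z.
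    \end{equation}

    Let $\omega(t)$ be the volume of the part of $D_p$ within distance
    $t$ of the point $\zeta_0 v_p \in E_p$. Convexity gives $\omega(t)
    \le t^n \omega(1)$ for $t \ge 1$. So the second integral in
    \eqref{eq:NoCancellation} is $\lesssim \omega(1)$, while the first
    is at least $\E^{-4}\omega(1)$. None of these constants depends on
    $\varepsilon$, and we fix $\varepsilon$ so small that
    $|G_{D_p}(X,0)| \gtrsim \omega(1)$. Finally $\omega(1) \gtrsim
    \delta^2$, because $E_p \subseteq D_p$ and $R \ge 8\Lambda$ for
    large $R$. The integral in question is therefore $\gtrsim
    (R/\Lambda)^2 \delta^4 \gtrsim \Lambda^{-6} R^{-2}$.
\end{proof}

\begin{proposition}[Lower bound]
    \label{proposition:Lower}
    Let $d \ge 3$. For all large $R$ there is a convex set $C \subseteq
    \R^{2d}$, contained in a ball of radius $O(R)$ around the origin,
    such that
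    \begin{equation}
        \Big( \int_\Omega |G_C(X,0)|^2 \D X \Big)^{1/2}
        \gtrsim \frac{R^{d-3}}{\log^6 R}.
    \end{equation}
\end{proposition}
\begin{proof}
    For every subset $P' \subseteq P$ the set $C = C_0 \setminus
    \bigcup_{p \in P'} D_p$ is the intersection of $C_0$ with
    half-spaces, hence convex. As the caps are disjoint, $G_C = G_{C_0}
    - \sum_{p \in P'} G_{D_p}$. Let each $p$ belong to $P'$
    independently with probability $\frac12$. The mean of $\int_\Omega
    |G_C(X,0)|^2 \D X$ is at least the integrated variance, which is
    \[
    \frac14 \sum_{p \in P} \int_\Omega |G_{D_p}(X,0)|^2 \D X
    \gtrsim R^{2d-4} \Lambda^{-6} R^{-2}.
    \]
    Since $\Lambda \lesssim \log^2 R$, some choice of $P'$ has the
    required property.
\end{proof}

\section{The Critical Exponent}
\label{sec:Critical}

It remains to translate the two propositions back into statements about
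Wigner functions.

\begin{theorem}[Sharp moment threshold]
    \label{theorem:Main}
    Let $d \ge 4$.
    \begin{enumerate}
    \item If $s > d-3$, there is a constant $A = A(d,s)$ such that
        \begin{equation}
            \label{eq:Bilinear}
            \Big| \int_C W(f,g) \Big| \le A \norm{f}_{Q^s} \norm{g}_{Q^s}
        \end{equation}
        for all convex sets $C \subseteq \R^{2d}$ and all Schwartz
        functions $f, g$. For bounded $C$ this holds for all $f, g \in
        Q^s$.
    \item If $0 \le s < d-3$, then \eqref{eq:Main} fails on Schwartz
        functions for every constant $A$. Moreover, there is a single
        $f \in Q^s$ such that the integrals of $W(f)$ over bounded
        convex sets form an unbounded set of numbers.
    \end{enumerate}
\end{theorem}
\begin{proof}
    For Schwartz functions $W(f,g)$ is integrable. By approximation we
    may thus assume in the first part that $C$ is a compact convex body
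    with smooth boundary. In \eqref{eq:KernelBound} we split both
    variables into the unit ball and dyadic shells. By
    Proposition~\ref{proposition:Upper} and the symmetry of $|G_C|$,
    \[
    \Big| \int_C W(f,g) \Big|
    \lesssim \norm{f}_{Q^s} \norm{g}_{Q^s}
    \sum_{1 \le K \le R} K^{1-s} R^{d-3-s} \log^2(2R),
    \]
    where $K$ and $R$ run through powers of $2$. The sum converges
    because $s > d-3 \ge 1$. For bounded $C$ the form $\int_C W(f,g)$
    is continuous on $L^2 \times L^2$, so the estimate extends to
    $Q^s$.

    For the second part take $C$ from
    Proposition~\ref{proposition:Lower} and put
    \[
    u(X) = \int_C W(\varphi_X, \varphi_0), \qquad
    U^2 = \int_\Omega |u|^2, \qquad
    f = \int_\Omega \overline{u(X)} \varphi_X \D X.
    \]
    Then $f$ is a Schwartz function with $\int_C W(f, \varphi_0) =
    U^2$, and $U \gtrsim R^{d-3}/\log^6 R$ by \eqref{eq:CrossWigner}.
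    Since $|\tilde\varphi_X(X')| = \E^{-|X-X'|^2/4}$ and $1 + |X'|
    \lesssim R(1 + |X - X'|)$ for $X \in \Omega$, Young's inequality
    gives $\norm{f}_{Q^s} \lesssim R^s U$. Hence
    \begin{equation}
        \label{eq:Ratio}
        \frac{|\int_C W(f, \varphi_0)|}
        {\norm{f}_{Q^s} \norm{\varphi_0}_{Q^s}}
        \gtrsim \frac{R^{d-3-s}}{\log^6 R},
    \end{equation}
    which tends to infinity with $R$. So \eqref{eq:Bilinear} fails, and
    by polarization \eqref{eq:Main} fails too. If the numbers $\int_C
    W(f)$, with $C$ bounded and convex, were bounded for each $f \in
    Q^s$, then polarization and the Banach--Steinhaus theorem would
    make the forms $\int_C W(f,g)$ uniformly bounded on $Q^s$. This
    contradicts \eqref{eq:Ratio}.
\end{proof}

By the spectral decomposition, the first part also bounds the Wigner
integrals of a mixed state in terms of its $s$-th energy moment. Taking
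$s = 0$ in \eqref{eq:Ratio} gives a rate for the failure of a universal
bound:

\begin{corollary}
    For $d \ge 4$ and large $R$ there is a convex set $C \subseteq
    \R^{2d}$ of diameter at most $R$ whose Weyl operator satisfies
    $\norm{\Op(1_C)} \gtrsim R^{d-3}/\log^6 R$ on $L^2(\R^d)$.
\end{corollary}

\begin{remark}[Three degrees of freedom]
    For $d = 3$ our construction gives no counterexample to a universal
    bound, but it misses one only by logarithms. By
    Proposition~\ref{proposition:Lower}, the coherent state transform of
    $\Op(1_C)\varphi_0$ can have $L^2$-norm $\gtrsim \log^{-6} R$ on
    the shell $\Omega$. Hence for no $s > 0$ are the vectors
    $\Op(1_C)\varphi_0$ bounded in $Q^s$ as $C$ runs through the convex
    subsets of $\R^6$. A proof of a universal bound in this dimension
    therefore cannot rest on a power decay of these dyadic pieces.
\end{remark}

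\end{document}
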